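\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{iPCA and zero blocks of generic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integrated principal components analysis (iPCA) fits a Gaussian model with Kronecker structure to $n$ points of $\R^p$ that come in groups of sizes $q_1,\dots,q_k$. Franks and Makam used the invariant theory of quivers to show that, apart from one family of dimensions, the estimator generically exists and is unique once $q_i\le p/2$ for all $i$ and $n\ge 2p$. We give a short proof from first principles, and it needs only the weaker hypothesis $p/n+\max_i q_i/p\le 1$.

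The estimator exists and is unique unless a change of bases produces a large block of zeros in the data matrix. By the Cauchy--Schwarz inequality, such a block has more entries than there are parameters for placing it, so generic data have none. The argument stays over the real numbers and uses no quiver theory or invariant theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Invariant theory has answered several questions about when a Gaussian maximum likelihood estimator exists \cite{AKRS,DM}. Franks and Makam \cite{FM} brought this method to iPCA, and their main theorem is a simple sufficient condition on the dimensions of the data. Their proof rests on several substantial theorems about algebraic groups and quivers. Here we prove a stronger statement directly. We first recall the estimator and state the result, and then explain the idea of the proof.

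\subsection{Integrated principal components analysis}
The input to iPCA, as introduced by Tang and Allen \cite{TA}, is a tuple $B=(B_1,\dots,B_k)$ of real matrices. The matrix $B_i$ has size $p\times q_i$, and its columns form the $i$th group of observations. Put $n=\sum_i q_i$. We say that \emph{iPCA exists} for $B$ if the log-likelihood
\begin{equation}\label{eq:f}
f_B(\Theta,\Theta_1,\dots,\Theta_k)=n\log\det\Theta+p\sum_{i=1}^k\log\det\Theta_i-\sum_{i=1}^k\tr(\Theta B_i\Theta_iB_i^\top)
\end{equation}
attains its maximum over positive definite matrices $\Theta,\Theta_i$ of sizes $p$ and $q_i$. The rescaling $(\Theta,\Theta_i)\mapsto(t\Theta,t^{-1}\Theta_i)$, with $t>0$, changes neither $f_B$ nor the precision matrices $\Theta\otimes\Theta_i$. So iPCA is said to exist \emph{uniquely} if there is exactly one maximizer up to rescaling. A property holds \emph{generically} if it holds for all $B$ outside the zero set of some nonzero polynomial. It then holds almost surely under every distribution with a density.

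\subsection{A sufficient condition for existence and uniqueness}
Call the dimensions $(p,q_1,\dots,q_k)$ \emph{exceptional} if they equal $(2c,c,c,c,c)$ for an integer $c\ge2$.

\begin{theorem}\label{thm:main}
Let $q=\max_i q_i$, and suppose that
\begin{equation}\label{eq:hyp}
\frac pn+\frac qp\le 1.
\end{equation}
Then iPCA generically exists. It generically exists uniquely if and only if the dimensions are not exceptional.
\end{theorem}

When both fractions in \eqref{eq:hyp} are at most $1/2$, we recover the main theorem of \cite{FM}.

\begin{corollary}[{Franks--Makam \cite[Theorem~1.1]{FM}}]\label{cor:FM}
If $q_i\le p/2$ for all $i$ and $2p\le n$, then iPCA generically exists, and it does so uniquely unless the dimensions are exceptional.
\end{corollary}

\begin{remark}[The exceptional family]
The statement printed in \cite{FM} omits the exception. The proof given there (in Section~5.4) finds it, and concludes existence without uniqueness in that case. Theorem~\ref{thm:main} confirms that the exception cannot be removed.
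\end{remark}

Condition \eqref{eq:hyp} lets us trade one hypothesis of the corollary against the other. Groups of size up to $9p/10$ are allowed if $n\ge10p$, and $n\ge 10p/9$ is enough if no group is larger than $p/10$. For groups of equal size, \eqref{eq:hyp} reads $p^2+kq^2-kpq\le0$, so we also recover that range of \cite[Theorem~1.2]{FM}. We do not treat the remaining equal-size cases or the algorithmic results of \cite{FM}.

\subsection{iPCA and zero blocks}
View the data as one $p\times n$ matrix $(B_1|\cdots|B_k)$, and allow a change of basis in $\R^p$ and within each group. If the maximizer fails to exist or to be unique, then in suitable bases this matrix has an $s\times d$ block of zeros with $s/p+d/n\ge1$. Such a block imposes $sd$ equations on the data. We will see that choosing its rows takes at most $(p/n)\,sd$ parameters, and choosing its columns takes at most $(q/p)\,sd$. These are the two terms of \eqref{eq:hyp}. The equations therefore outnumber the parameters, apart from a tie that can occur only in the exceptional dimensions.

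\subsection{Related work}
The proof in \cite{FM} passes from likelihoods to group orbits \cite{AKRS}, and from orbits to stable quiver representations \cite{King}. It then applies Schofield's characterization of Schur roots \cite{Schofield} and Kac's theorem on the fundamental region \cite{Kac}, and finally descends from complex to real data. We use none of these results.

The closest earlier argument is that of Auderset, Mazza and Ruh \cite{AMR}. Their Grassmannian estimator is iPCA with groups of equal size, after $\Theta_1,\dots,\Theta_k$ have been maximized out. They prove almost sure existence and uniqueness for $k>p^2/(q(p-q))$, which is the strict form of \eqref{eq:hyp} in that case. We follow their plan of a subspace criterion followed by a dimension count. They obtain the criterion from the theory of Busemann functions, count with Schubert varieties, and finish by examining the vertices of a linear program. Our Lemma~\ref{lem:count} is their count written in coordinates, and the same count appears in \cite{Schofield}. Soloveychik and Trushin \cite{ST} prove a threshold of similar shape for the matrix normal model, also by a direct study of the real likelihood.

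The criterion of Section~\ref{sec:blocks} is known as well. It is an instance of the theory of Kempf--Ness \cite{KN} and King \cite{King}, and it has a counterpart for Brascamp--Lieb inequalities \cite{BCCT}. Our proof is a specialization of the usual convexity and filtration arguments; see \cite{Wiesel} for the convexity in a statistical setting. The main new step is Lemma~\ref{lem:ineq}. It handles unequal groups in a few lines, and takes the place of both the theorems of Kac and Schofield in \cite{FM} and the linear program in \cite{AMR}. To our knowledge, the sufficiency of \eqref{eq:hyp} for unequal groups has not been observed before.

\subsection{Organization and notation}
Section~\ref{sec:blocks} shows that iPCA exists uniquely for data without large zero blocks. Section~\ref{sec:generic} shows that generic data have no such blocks, and proves Theorem~\ref{thm:main}. The exceptional dimensions are treated in Appendix~\ref{app:four}, which is not needed in any other case.

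Throughout, $p,q_1,\dots,q_k$ are positive integers, $n=\sum_iq_i$ and $q=\max_iq_i$. All matrices and subspaces are real.

\section{Relating iPCA to zero blocks}\label{sec:blocks}

This section concerns a fixed tuple $B$ of arbitrary dimensions. Its goal is a linear-algebraic condition under which iPCA exists uniquely.

\begin{definition}[Zero blocks and stability]
A \emph{zero block} of $B$ consists of subspaces $U\subseteq\R^p$ and $V_i\subseteq\R^{q_i}$ such that $u^\top B_iv=0$ for all $i$, all $u\in U$ and all $v\in V_i$. Its \emph{type} is $(s;d_1,\dots,d_k)$, where $s=\dim U$ and $d_i=\dim V_i$. We always write $d=\sum_id_i$. The block and its type are \emph{large} if
\[
s\ge1,\qquad d\ge1,\qquad \frac sp+\frac dn\ge1 .
\]
We call $B$ \emph{stable} if it has no large zero block.
\end{definition}

\begin{proposition}\label{prop:criterion}
If $B$ is stable, then iPCA exists uniquely for $B$.
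\end{proposition}

We prepare for the proof by writing the likelihood in convenient coordinates.

\subsection{The likelihood along a ray}\label{sec:ray}
A \emph{base change} replaces each $B_i$ by $B_i'=gB_ig_i$, where $g,g_1,\dots,g_k$ are invertible. It preserves stability, and
\[
f_{B'}(\Theta,\Theta_1,\dots,\Theta_k)=f_B(g^\top\Theta g,\;g_1\Theta_1g_1^\top,\dots,g_k\Theta_kg_k^\top)+\text{const}.
\]
Hence it preserves the existence and uniqueness of iPCA. Taking $g=\Theta^{1/2}$ and $g_i=\Theta_i^{1/2}$ moves any given point of the domain to $(I,\dots,I)$.

Every point of the domain is $(e^{H_0},e^{-H_1},\dots,e^{-H_k})$ for a unique tuple $H=(H_0,\dots,H_k)$ of symmetric matrices. Put
\[
F(H)=-f_B(e^{H_0},e^{-H_1},\dots,e^{-H_k}).
\]
Call $H$ \emph{scalar} if $H=(\tau I,\dots,\tau I)$ for some $\tau\in\R$. Rescaling amounts to adding a scalar tuple to $H$.

Fix $H$, and choose an orthonormal eigenbasis of each $H_i$. Let $u_1,\dots,u_p$ be the eigenvectors of $H_0$, with eigenvalues $\lambda_a$. List the eigenvectors of $H_1,\dots,H_k$ together as $v_1,\dots,v_n$, with eigenvalues $\mu_j$. Put $b_{aj}=u_a^\top B_iv_j$, where $i$ is the group to which $v_j$ belongs. Then \eqref{eq:f} gives
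\begin{equation}\label{eq:ray}
F(tH)=\sum_{a,j}b_{aj}^2\,e^{t(\lambda_a-\mu_j)}+pn(\bar\mu-\bar\lambda)\,t,
\end{equation}
where $\bar\lambda=\frac1p\sum_a\lambda_a$ and $\bar\mu=\frac1n\sum_j\mu_j$. In particular, $F(tH)$ is a convex and analytic function of $t\in\R$.

\begin{lemma}\label{lem:growth}
If $B$ is stable and $H$ is not scalar, then $F(tH)\to+\infty$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
This is clear from \eqref{eq:ray} if $b_{aj}\ne0$ for some pair with $\lambda_a>\mu_j$. Suppose there is no such pair. It is enough to show that $\bar\mu>\bar\lambda$.

For $x\in\R$, the $u_a$ with $\lambda_a>x$ and the $v_j$ with $\mu_j\le x$ span a zero block. Let $s(x)$ and $d(x)$ be the numbers of these vectors. Averaging the identity $\mu_j-\lambda_a=\int_\R(\mathbf 1_{\mu_j>x}-\mathbf 1_{\lambda_a>x})\,dx$ over $a$ and $j$ gives
\[
\bar\mu-\bar\lambda=\int_\R\Bigl(1-\frac{d(x)}n-\frac{s(x)}p\Bigr)\,dx .
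\]
By stability, the integrand is positive unless $(s(x),d(x))$ is $(p,0)$ or $(0,n)$, where it is zero. So it is positive whenever $x$ lies strictly between the smallest and the largest of all $p+n$ eigenvalues. This interval is nonempty because $H$ is not scalar.
\end{proof}

\subsection{Existence and uniqueness for stable data}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
By rescaling, it is enough to minimize $F$ on the vector space $\{H:\tr H_0=0\}$, which contains no nonzero scalar tuple. Let $K$ be its unit sphere. The open subsets
\[
K_t=\{H\in K: F(tH)>F(0)\},\qquad t>0,
\]
increase with $t$ by convexity, and they cover $K$ by Lemma~\ref{lem:growth}. By compactness, $K_T=K$ for some $T$. Thus $F>F(0)$ outside the closed ball of radius $T$, and $F$ attains its minimum.

For uniqueness, make a base change so that $0$ is a minimizer, and let $H$ be another. The convex function $F(tH)$ is then constant for $t\in[0,1]$. Being analytic, it is constant on $\R$. By Lemma~\ref{lem:growth}, $H$ is scalar.
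\end{proof}

\section{Stability of generic data}\label{sec:generic}

We now let $B$ vary and bring in the hypothesis on the dimensions.

\begin{proposition}\label{prop:generic}
If \eqref{eq:hyp} holds and the dimensions are not exceptional, then a generic $B$ is stable.
\end{proposition}

The proof takes two lemmas. For a type $(s;d_1,\dots,d_k)$, with $0\le s\le p$ and $0\le d_i\le q_i$, let
\[
N=s(p-s)+\sum_{i=1}^kd_i(q_i-d_i).
\]
This is the number of parameters needed to choose $U,V_1,\dots,V_k$.

\subsection{Counting parameters}

\begin{lemma}\label{lem:count}
If $N<sd$, then a generic $B$ has no zero block of type $(s;d_1,\dots,d_k)$.
\end{lemma}

\begin{proof}
Suppose $B$ has such a block. After permuting the coordinates of $\R^p$ and of each $\R^{q_i}$, we may write $U$ and $V_i$ as the column spans of $\binom{I_s}{X}$ and $\binom{I_{d_i}}{Y_i}$. The matrices $X,Y_1,\dots,Y_k$ have $N$ entries in total. Write $B_i=\left(\begin{smallmatrix}P_i&Q_i\\R_i&S_i\end{smallmatrix}\right)$ with $P_i$ of size $s\times d_i$. The zero block condition becomes
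\[
P_i=-Q_iY_i-X^\top R_i-X^\top S_iY_i .
\]
So $B$ lies in the image of a polynomial map in the entries of $X$ and the $Y_i,Q_i,R_i,S_i$. There are $N+pn-sd<pn$ of these variables. The $pn$ components of the map are therefore algebraically dependent, which means that a nonzero polynomial vanishes on its image. Now multiply these polynomials over the finitely many choices of permutations.
\end{proof}

\subsection{The key inequality}

\begin{lemma}\label{lem:ineq}
If \eqref{eq:hyp} holds and the dimensions are not exceptional, then $N<sd$ for every large type.
\end{lemma}

\begin{proof}
Largeness says that $p-s\le pd/n$, or equivalently that $n-d\le ns/p$. The first form gives
\begin{equation}\label{eq:rows}
s(p-s)\le\frac pn\,sd .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_id_i^2/q_i\ge d^2/n$. Together with the second form, this gives
\begin{equation}\label{eq:cols}
\sum_id_i(q_i-d_i)\le q\sum_i\Bigl(d_i-\frac{d_i^2}{q_i}\Bigr)\le q\,\frac{d(n-d)}n\le\frac qp\,sd .
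\end{equation}
Adding, we get $N\le(p/n+q/p)\,sd\le sd$.

Suppose $N=sd$, so that equality holds at every step. Equality in Cauchy--Schwarz and in \eqref{eq:rows} gives $d_i/q_i=d/n=1-s/p$ for all $i$. Since $s,d\ge1$, it follows that $0<d_i<q_i$. Equality in the first step of \eqref{eq:cols} then forces $q_i=q\ge2$ for all $i$. Finally, equality in \eqref{eq:hyp} says that the rational number $x=p/q$ satisfies $x^2=k(x-1)$. Thus $x$ is a positive integer and $x-1$ divides $x^2$, so $x=2$ and $k=4$. The dimensions are exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
There are finitely many large types. By Lemmas~\ref{lem:count} and~\ref{lem:ineq}, each is absent from a generic $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If the dimensions are not exceptional, a generic $B$ is stable by Proposition~\ref{prop:generic}, and iPCA exists uniquely for it by Proposition~\ref{prop:criterion}. For exceptional dimensions, the assertion is Proposition~\ref{prop:four} below.
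\end{proof}

\appendix

\section{Four groups of half the dimension}\label{app:four}

\begin{proposition}\label{prop:four}
In dimensions $(2c,c,c,c,c)$ with $c\ge2$, iPCA generically exists, but it fails to be unique on a nonempty open set of data.
\end{proposition}

We use the classical normal form for four subspaces in general position (see \cite{GP}). For a square matrix $M$, put
\[
B(M)=\left(\binom I0,\binom 0I,\binom II,\binom IM\right).
\]

\begin{lemma}\label{lem:four}
Let $M$ be a $c\times c$ matrix, $c\ge1$, with no invariant subspace other than $0$ and $\R^c$. If $M$ and $M-I$ are invertible, then $B(M)$ is stable.
\end{lemma}

\begin{proof}
Suppose $(U,V_1,\dots,V_4)$ is a large zero block of $B=B(M)$, and let $r=\dim U^\perp=2c-s$. Largeness gives $d\ge2r$. For $i\ne j$ the matrix $(B_i|B_j)$ is invertible and $U^\perp\supseteq B_iV_i\oplus B_jV_j$, so $d_i+d_j\le r$. Hence $d_i=r/2$ for all $i$, and $U^\perp=V_1\times V_2$. Now $B_3V_3\subseteq U^\perp$ gives $V_1=V_3=V_2$, and $B_4V_4\subseteq U^\perp$ gives $V_4=V_1$ and $MV_1\subseteq V_1$. But $0<d_1<c$ because $s,d\ge1$, a contradiction.
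\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
For generic $B$, we can write $(B_1|B_2)^{-1}(B_3|B_4)=\left(\begin{smallmatrix}P&R\\Q&S\end{smallmatrix}\right)$ with $c\times c$ blocks and with $P,Q,R$ invertible. The base change
\[
g=\diag(P,Q)^{-1}(B_1|B_2)^{-1},\qquad (g_1,g_2,g_3,g_4)=(P,Q,I,R^{-1}P)
\]
turns $B$ into $B(M)$ with $M=Q^{-1}SR^{-1}P$. This rational function of $B$ takes every value $M$, namely at $B(M)$. So, generically, $M$ has $c$ distinct complex eigenvalues, none equal to $0$ or $1$.

Conjugating $M$ is a further base change. By the real Jordan form, we may assume that $M=\diag(M_1,\dots,M_m)$, where each $M_l$ has size $c_l\in\{1,2\}$ and satisfies the hypotheses of Lemma~\ref{lem:four}. After permuting rows, each $B(M)_i$ is block diagonal with blocks $B(M_l)_i$. By Proposition~\ref{prop:criterion}, the likelihood of $B(M_l)$ has a maximizer $(\Theta^{(l)},\Theta^{(l)}_1,\dots,\Theta^{(l)}_4)$.

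In any dimensions, the critical points of $f_B$ are the solutions of
\begin{equation}\label{eq:crit}
\sum_iB_i\Theta_iB_i^\top=n\Theta^{-1},\qquad B_i^\top\Theta B_i=p\,\Theta_i^{-1}\quad(1\le i\le k).
\end{equation}
Every critical point is a maximizer: move it to $(I,\dots,I)$ and use the convexity of \eqref{eq:ray}. The maximizer for $B(M_l)$ solves \eqref{eq:crit} with $(p,n)=(2c_l,4c_l)$. Therefore, for any $t_1,\dots,t_m>0$, the block diagonal matrices
\[
\Theta=\bigoplus_{l=1}^m t_l\,\Theta^{(l)},\qquad \Theta_i=\bigoplus_{l=1}^m\frac{c}{c_lt_l}\,\Theta_i^{(l)}
\]
solve \eqref{eq:crit} for $B(M)$ with $(p,n)=(2c,4c)$. So iPCA generically exists.

If $m\ge2$, these maximizers are not all rescalings of one another. We have $m=c\ge2$ on the nonempty open set of data for which $M$ is defined and has $c$ distinct real eigenvalues other than $0$ and $1$. No nonzero polynomial vanishes on this set, so uniqueness is not generic.
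\end{proof}

\begin{remark}
If $c=2$ and the eigenvalues of $M$ are not real, then $m=1$ and iPCA exists uniquely. So for $c=2$, uniqueness and non-uniqueness both occur on open sets, as was observed in \cite[Example~2]{AMR}.
\end{remark}

\end{document}
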